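\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,mathtools,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\leqs}{\preceq_{\text{\rm sto}}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\lE}{\mathsf{e}}
\newcommand{\lo}{\mathsf{o}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

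\begin{document}
\title{The football model, intransitive dice and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In many models of paired comparisons, each team draws a random performance independently of the others, and the larger performance wins. Sets of dice and the football model of Aldous and Kolesnik are examples. Moon's theorem describes the scores that such models produce, and Steinhaus and Trybu\l{}a described the winning probabilities among three teams. This leaves the question of which matrices of winning probabilities occur for $n$ teams. We show that the answer is as complicated as it could be: every compact semialgebraic set is an affine section of the set of realizable matrices for some $n$. This holds for arbitrary independent random variables and for the football model, with or without a stochastic ordering constraint. It follows that recognizing the matrices of independent random variables is complete for the existential theory of the reals, and that no condition on boundedly many teams at a time characterizes them. Deciding whether a rational matrix comes from a set of fair dice turns out to be equivalent to Hilbert's tenth problem over $\Q$, whose undecidability was recently announced.
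\end{abstract}

\maketitle

\section{Introduction}
\label{sc1}

A common way to explain the results of a tournament is through random performances. In each game the two teams draw one number each from their own distributions, and the larger number wins. This idea has been studied in psychology and economics \cite{BM60,Su02,Thur27} as the \emph{independent random utility model}, in probability \cite{ST59,Tr60,Us64} in connection with intransitive dice, and more recently in Lie theory and control \cite{AV19,Po22}. It also underlies the football model \cite{AK22,GJT25}. This paper is concerned with the first question one can ask about such a model: which tables of winning probabilities does it produce? For three teams the answer has been known since about 1960. Our main contribution is a universality theorem, which shows that no answer of the same kind exists for a general number of teams (see Subsection \ref{sc14}).

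\subsection{Generalized tournament matrices and their realizations}
Let $\cG_n$ be the set of matrices $P=(p_{ij})_{1\le i,j\le n}$ with $p_{ij}\in[0,1]$ and $p_{ij}+p_{ji}=1$. These are the \emph{generalized tournament matrices}, with the convention $p_{ii}=1/2$. The \emph{score} of $P$ is the vector $\big(\sum_{j\ne i}p_{ij}\big)_{1\le i\le n}$. For probability measures $\mu,\nu$ on $\R$, put
\[
\chi(\mu,\nu):=\PP(X>Y)+\tfrac12\PP(X=Y),\qquad X\sim\mu,\ Y\sim\nu\text{ independent}.
\]
We extend $\chi$ bilinearly to finite measures.

\begin{definition}[Realization]
The \emph{matrix} of a family $(\mu_1,\ldots,\mu_n)$ of probability measures on $\R$ is $P=(\chi(\mu_i,\mu_j))_{i,j}\in\cG_n$, and the family is called a \emph{realization} of $P$. For a subfield $K$ of $\R$, the realization is \emph{over $K$} if every $\mu_i$ has finite support and all its weights lie in $K$.
\end{definition}

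A realization over $\Q$ is the same thing as a set of $n$ fair dice, with any finite number of faces and arbitrary numbers written on them.

\subsection{The football model}
The football model of Aldous and Kolesnik \cite{AK22} consists of the families
\[
\Theta_n:=\Big\{(\mu_1,\ldots,\mu_n):\ \sum_{i=1}^n\mu_i=\lambda_n\Big\},\qquad \lambda_n:=\sum_{k=0}^{n-1}\delta_k .
\]
They observed that every probability measure $\mu$ on $\{0,\ldots,n-1\}$ satisfies
\begin{equation}\label{eq:AK}
\chi(\mu,\lambda_n)=\tfrac12+\int y\,\mu(dy).
\end{equation}
So the score of a football team is its mean number of goals, and the elements of $\Theta_n$ with a given score form a polytope of martingale couplings. By Moon's theorem \cite{Moon63} and Strassen's theorem, every score of a matrix in $\cG_n$ is attained. Guo, Juillet and Tang \cite{GJT25} gave two explicit constructions which also satisfy
\begin{equation}\label{eq:sto}
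\mu_1\leqs\cdots\leqs\mu_n ,
\end{equation}
where $\mu\leqs\nu$ means that the distribution function of $\mu$ is everywhere at least that of $\nu$. They showed that \eqref{eq:sto} makes the matrix strongly stochastically transitive. One of their constructions is a discrete martingale Schr\"odinger bridge in the sense of \cite{BBBL26,NW24}.

Scores are therefore well understood. We study the whole matrix, in four models.

\begin{definition}[The four models]
Denote by $\cI_n$ the set of matrices in $\cG_n$ that have a realization, and by $\cF_n$ the set of those that have a realization in $\Theta_n$. The sets $\cI_n^\uparrow$ and $\cF_n^\uparrow$ are defined by requiring in addition that the realization satisfies \eqref{eq:sto}. We write $\cI_n(K)$, $\cF_n(K)$, $\cI^\uparrow_n(K)$ and $\cF^\uparrow_n(K)$ when the realization is also required to be over $K$.
\end{definition}

\subsection{The Steinhaus--Trybu\l{}a problem}
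The set $\cI_3$ has a simple description. We quote it in the form given by Suck; for the treatment of ties see also \cite[Section 5]{GJT25}.

\begin{theorem}[\cite{ST59,Tr60,Su02}]\label{thm:ST}
A matrix $P\in\cG_3$ belongs to $\cI_3$ if and only if the inequality
\[
\min(a+bc,\ b+ca,\ c+ab)\le 1
\]
holds both for $(a,b,c)=(p_{12},p_{23},p_{31})$ and for $(a,b,c)=(p_{21},p_{32},p_{13})$.
\end{theorem}

It is shown in \cite{GJT25} that every matrix in $\cI_3$ occurs among three teams of a football league with $n\ge6$ teams. De Schuymer, De Meyer, De Baets and Jenei \cite{DDDJ03} proved that every rational matrix in $\cI_3$ comes from fair dice, and that conditions on triples do not suffice for more dice. For general $n$, it is known that all tournaments occur as sign patterns of $(p_{ij}-\frac12)$ \cite{Ak19,MM67}, and there is a substantial literature on the probabilities along one cycle \cite{Tr65,Us64,VH21}. Abels and Vinberg \cite{AV19} connected $\cI_n$ with the free two-step nilpotent Lie semigroup, and Podobryaev \cite{Po22} studied the case $n=3$ by optimal control. To our knowledge, neither a description of $\cI_n$ for general $n$ nor the complexity of recognizing its elements was known.

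\subsection{Main results}
\label{sc14}
Recall that a subset of $\R^d$ is \emph{semialgebraic} if it is defined by a finite Boolean combination of polynomial inequalities.

\begin{theorem}[Universality]\label{thm:univ}
Let $V\subset\R^d$ be a compact semialgebraic set. There exist $N\ge1$ and an injective affine map $P:\R^d\to\R^{N\times N}$ such that for every $t\in\R^d$,
\[
t\in V\quad\Longleftrightarrow\quad P(t)\in\cF_N\quad\Longleftrightarrow\quad P(t)\in\cI_N .
\]
All the matrices $P(t)$ have the same score. The same statement holds, with another integer and another map, for $\cF_N^\uparrow$ and $\cI_N^\uparrow$.
\end{theorem}

The sets $\cI_n$, $\cF_n$ and $\cF_n^\uparrow$ are themselves compact and semialgebraic (Remark \ref{rem:semialg}). So the theorem determines exactly which sets are affine sections of these three models. Its last sentence shows that the phenomenon is not caused by intransitivity. We deduce it from an effective statement that keeps track of the field of the weights.

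\begin{theorem}[Encoding]\label{thm:enc}
Let $f_1,\ldots,f_s\in\Q[t_1,\ldots,t_d,z_1,\ldots,z_r]$ have degree at most two, with $d\ge0$. Let $\ell\ge 1$ be the number of variables plus the number of nonzero coefficients. One can compute in polynomial time an integer $N=O(\ell)$ and injective affine maps with rational coefficients
\[
P:\R^d\to\R^{N\times N},\qquad P^\uparrow:\R^d\to\R^{N'\times N'},\qquad N':=N(2N+1),
\]
whose scores do not depend on $t$, such that for every subfield $K$ of $\R$ and every $t\in K^d$ the following are equivalent:
\begin{enumerate}[itemsep=3pt]
\item $t\in[-1,1]^d$, and $f_1(t,z)=\cdots=f_s(t,z)=0$ for some $z\in(K\cap[-1,1])^r$.
\item $P(t)\in\cF_N(K)$.
\item $P(t)\in\cI_N(K)$.
\item $P^\uparrow(t)\in\cF^\uparrow_{N'}(K)$.
\item $P^\uparrow(t)\in\cI^\uparrow_{N'}(K)$.
\end{enumerate}
For $K=\R$, the sets in (3) and (5) may be replaced by $\cI_N$ and $\cI^\uparrow_{N'}$.
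\end{theorem}

We give three consequences. In the first two, the input is a rational matrix of arbitrary size $n$. The class $\exists\R$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It contains NP; see \cite{SCM24}.

\begin{corollary}[Complexity]\label{cor:ER}
Membership in each of $\cI_n$, $\cF_n$ and $\cF_n^\uparrow$ is $\exists\R$-complete. Membership in $\cI_n^\uparrow$ is $\exists\R$-hard.
\end{corollary}

\emph{Hilbert's tenth problem over $\Q$} is the problem of deciding whether a polynomial with integer coefficients has a rational zero.

\begin{corollary}[Dice]\label{cor:dice}
Hilbert's tenth problem over $\Q$ and the problem of deciding whether a matrix is realized by fair dice are many-one reducible to each other. The same is true of membership in $\cF_n(\Q)$ and in $\cF_n^\uparrow(\Q)$.
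\end{corollary}

A recent preprint of OpenAI \cite{OAI26} proves that no algorithm solves Hilbert's tenth problem over $\Q$. Combining it with Corollary \ref{cor:dice}, we find that \emph{no algorithm decides whether a given table of winning probabilities belongs to a set of fair dice}. In particular, the number of faces needed, when such dice exist, has no computable bound in terms of the table. These two assertions are the only ones in this paper that depend on \cite{OAI26}.

The third consequence shows how the features of the case $n=3$ are lost.

\begin{corollary}[No simple description]\label{cor:nodesc}
~
\begin{enumerate}[itemsep=3pt]
\item There is $c>0$ such that for all large $n$, every Boolean combination of polynomial inequalities that defines $\cI_n$ or $\cF_n$ involves a polynomial of degree at least $2^{cn}$.
\item For every $k\ge2$, there are $n>k$ and $P\in\cG_n\setminus\cI_n$ such that all $k\times k$ principal submatrices of $P$ belong to $\cI_k$.
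\item For every real algebraic number $\theta$, there are $n$ and a rational matrix $P\in\cF_n$ such that the weights of every finitely supported realization of $P$ generate a field containing $\theta$.
\end{enumerate}
\end{corollary}

Part (3) also bears on the search for explicit constructions in \cite{AK22,GJT25}. A rational score is always attained by rational weights, since it defines a rational polytope. A rational matrix in $\cF_n$ need not even be attained by weights expressible in radicals.

\subsection{Related work and guideline}
Theorem \ref{thm:univ} is modelled on Mn\"ev's universality theorem for point configurations \cite{Mn88}. Datta \cite{Da03} proved a result of this type for Nash equilibria, and Sturmfels \cite{St87} related rational realizability in combinatorial geometry to Hilbert's tenth problem over $\Q$. Independence is essential in our setting. Without it one obtains the linear ordering polytope \cite{Fi92}, all of whose affine sections are polytopes.

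The proof has three steps. First we encode a polynomial system in a word whose letters carry unknown signed weights. This amounts to a bounded knapsack problem in a free two-step nilpotent group. The idea of simulating multiplication by commutators in knapsack problems comes from \cite{KLZ16,MT17}.

The second step is the main one. A matrix does not prescribe the order of the atoms of a realization, all of its entries must be specified in advance, and probabilities cannot be negative. We handle these difficulties together by splitting each atom between two copies of the word. Auxiliary teams see only the sum of the two parts, and they force the order of the atoms. The difference of the two parts is the signed unknown.

The third step embeds an arbitrary league in a stochastically ordered one.

\medskip
{\bf Organization of the paper}:
Section \ref{sc2} contains two lemmas on realizations. The three steps above are carried out in Sections \ref{sc3}, \ref{sc4} and \ref{sc5}. In Section \ref{sc6}, we prove the results of Subsection \ref{sc14}.

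\section{Two normal forms for realizations}
\label{sc2}

In this section, we show that a realization can be made finitely supported without ties, or else atomless. Both arguments are standard.

\begin{lemma}\label{lem:finite}
Every $P\in\cI_n$ has a realization whose supports are pairwise disjoint and have at most $n$ points each. If $P\in\cI_n(K)$, this realization can be chosen over $K$.
\end{lemma}

\begin{proof}
Fix $i$. The vector $(\chi(\mu_i,\mu_j))_{j\ne i}\in\R^{n-1}$ is the mean under $\mu_i$ of the bounded map $y\mapsto(\chi(\delta_y,\mu_j))_{j\ne i}$. Hence it lies in the convex hull of the image of $\supp\mu_i$. By Carath\'eodory's theorem, it is a convex combination of at most $n$ affinely independent points of this image. So we can replace $\mu_i$ by a measure on at most $n$ points of $\supp\mu_i$ without changing the matrix. If the realization is over $K$, all these vectors have coordinates in $K$, and so the barycentric coordinates lie in $K$. We do this for $i=1,\ldots,n$ in turn.

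Next, for a small $\varepsilon>0$, split each atom $y$ of $\mu_i$ into two equal halves at $y-i\varepsilon$ and $y+i\varepsilon$. The supports become disjoint. Draws that come from different points compare as before. Of two draws that come from the same point, each wins with probability $1/2$ by symmetry. Thus the matrix is unchanged. Repeating the first step gives the bound $n$ again, and keeps the supports disjoint.
\end{proof}

\begin{remark}\label{rem:semialg}
Let $S_m:=(\chi(\delta_a,\delta_b))_{1\le a,b\le m}$. By Lemma \ref{lem:finite}, $\cI_n=\cI_n(\R)$ is the set of matrices $MS_{n^2}M^T$, where $M$ is an $n\times n^2$ stochastic matrix. Similarly, $\cF_n$ is the set of matrices $MS_nM^T$ with $M$ doubly stochastic, and \eqref{eq:sto} adds linear inequalities on $M$. So $\cI_n$, $\cF_n$ and $\cF_n^\uparrow$ are polynomial images of rational polytopes, hence compact and semialgebraic. Their versions over $K$ are obtained by taking the entries of $M$ in $K$.
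\end{remark}

\begin{lemma}\label{lem:atomless}
For every family $(\mu_i)$, there is a family $(\tilde\mu_i)$ of atomless measures on $[0,1]$ with the same matrix, such that $\mu_i\leqs\mu_j$ implies $\tilde\mu_i\leqs\tilde\mu_j$. If the union of the supports is a finite set $\{y_1<\cdots<y_m\}$, then $\tilde\mu_i=\sum_a\mu_i(\{y_a\})\,\mathrm{Unif}(I_a)$ for consecutive intervals $I_1,\ldots,I_m$.
\end{lemma}

\begin{proof}
Let $H$ be the distribution function of $\frac1n\sum_i\mu_i$, and put
\[
g(y,u):=H(y-)+u\,\big(H(y)-H(y-)\big).
\]
Take $X_i\sim\mu_i$ and $U_i$ uniform on $[0,1]$, all independent, and let $\tilde\mu_i$ be the law of $\tilde X_i:=g(X_i,U_i)$. The average of the $\tilde\mu_i$ is uniform on $[0,1]$, so each of them is atomless. Since $g$ is nondecreasing in $y$, stochastic order is preserved. For $i\ne j$, we have almost surely $\tilde X_i>\tilde X_j$ on $\{X_i>X_j\}$. On $\{X_i=X_j\}$, the common value is almost surely a jump of $H$, so the comparison is decided by $U_i$ and $U_j$. Hence the matrix is unchanged. For the last claim, take $I_a=[H(y_a-),H(y_a)]$.
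\end{proof}

\section{The algebraic construction}
\label{sc3}

In this section, we translate a polynomial system into a problem about weighted words. No probability is involved yet.

\begin{definition}[Weighted words]
A \emph{word} is a sequence $(i_1,\ldots,i_L)$ of letters with $i_k\ne i_{k+1}$ for all $k<L$. Its \emph{alphabet} $\A$ is the set of letters that occur in it. A \emph{weighting} is a vector $x\in[-1,1]^L$, and it is \emph{over $K$} if $x\in K^L$. For $i,j\in\A$, put
\begin{equation}\label{eq:sigalpha}
\sigma_i(x):=\sum_{k:\,i_k=i}x_k,\qquad
\alpha_{ij}(x):=\sum_{k:\,i_k=i}\ \sum_{l:\,i_l=j}\sgn(k-l)\,x_kx_l .
\end{equation}
\end{definition}

The matrix $\alpha(x)$ is antisymmetric.\footnote{Up to normalization, $(\sigma(x),\alpha(x))$ are the exponential coordinates of the product $\prod_k\exp(x_ke_{i_k})$ in the free two-step nilpotent Lie group with generators $(e_i)_{i\in\A}$. We do not use this fact.}

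\begin{proposition}\label{pro:word}
Let $f_1,\ldots,f_s$ and $\ell$ be as in Theorem \ref{thm:enc}. One can compute in polynomial time a word of length $O(\ell)$, a vector $\sigma^*\in\Q^\A$, and an injective affine map $\alpha^*$ with rational coefficients from $\R^d$ to the antisymmetric matrices indexed by $\A$, with the following property. For every subfield $K$ and every $t\in K^d$, condition (1) of Theorem \ref{thm:enc} holds if and only if there is a weighting $x$ over $K$ with
\begin{equation}\label{eq:target}
\sigma(x)=\sigma^*\quad\text{and}\quad\alpha(x)=\alpha^*(t).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a normal form.} We may assume that there is at least one variable and that no $f_a$ is constant. Indeed, the zero polynomial can be deleted, and a nonzero constant can be replaced by $z_0-2$ for a new variable $z_0$.

Introduce a triple of unknowns $(u_g,v_g,w_g)\in[-1,1]^3$ for each variable and for each quadratic monomial that occurs in the system. Subject every triple to $w_g=u_gv_g$. In the triple of a variable, $u_g$ stands for that variable; we impose $v_g=0$, and also $u_g=t_j$ if the variable is $t_j$. In the triple of a monomial, we impose that $u_g$ and $v_g$ equal the unknowns standing for its two factors, so that $w_g$ stands for the monomial. Each equation $f_a=0$ is now linear in the unknowns. Therefore condition (1) is equivalent to the solvability in $K\cap[-1,1]$ of a system
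\begin{equation}\label{eq:normal}
\begin{aligned}
&w_g=u_gv_g &&(1\le g\le G),\\
&\sum_{g=1}^G\big(A_{qg}u_g+B_{qg}v_g+C_{qg}w_g\big)=D_q(t)\qquad &&(1\le q\le E).
\end{aligned}
\end{equation}
After scaling, the coefficients $A_{qg},B_{qg},C_{qg}$ lie in $\Q\cap[-1,1]$. Each linear equation has a nonzero coefficient, and there are $O(\ell)$ nonzero coefficients in total. The map $t\mapsto(D_q(t))_q$ is affine with rational coefficients, and it is injective because of the equations $u_g=t_j$.

\smallskip
\emph{Step 2: the word.} We use one letter $\la$, two letters $\lb_g,\lc_g$ for each $g$, and one letter $\lE_q$ for each $q$. Write $i[\gamma]$ for an occurrence of the letter $i$ with weight $\gamma$. Let $\langle A_g\rangle$ be the string of all $\lE_q[A_{qg}]$ with $A_{qg}\ne0$, in increasing order of $q$, and define $\langle B_g\rangle$ and $\langle C_g\rangle$ in the same way. For each $g$, consider the four \emph{blocks}
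\begin{equation}\label{eq:blocks}
\begin{aligned}
&\la[-u_g]\ \ \langle A_g\rangle\ \ \lb_g[-y_g]\ \ \la[u_g]\ \ \lc_g[1]\ \ \lb_g[y_g],\\
&\lc_g[-y'_g]\ \ \lb_g[1]\ \ \la[1]\ \ \lc_g[y'_g],\\
&\la[-v_g]\ \ \lc_g[1]\ \ \langle B_g\rangle\ \ \la[v_g],\\
&\la[-w_g]\ \ \lb_g[1]\ \ \langle C_g\rangle\ \ \la[w_g].
\end{aligned}
\end{equation}
Concatenate these $4G$ blocks, and insert after each of them a \emph{checkpoint}: a new letter, used nowhere else, with weight $1$. The letters form a word of length $O(\ell)$. Each choice of the \emph{parameters} $u_g,v_g,w_g,y_g,y'_g\in[-1,1]$ gives a weighting of this word, which we call \emph{standard}. Let $x^0$ be the standard weighting whose parameters are all zero. Set $\sigma^*:=\sigma(x^0)$, and define the antisymmetric matrix $\alpha^*(t)$ by
\[
\alpha^*_{\la\lE_q}(t):=\alpha_{\la\lE_q}(x^0)+2D_q(t)\qquad(1\le q\le E),
\]
and $\alpha^*_{ij}(t):=\alpha_{ij}(x^0)$ for all pairs $\{i,j\}$ not of the form $\{\la,\lE_q\}$.

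\smallskip
\emph{Step 3: every solution of \eqref{eq:target} is standard.} Let $x$ satisfy \eqref{eq:target}, and let $\lo$ be a checkpoint. It occurs only once, so its weight is $\sigma^*_\lo=1$. For any other letter $i$, let $\pi_i$ be the total weight of the occurrences of $i$ before $\lo$. Then
\[
\alpha_{\lo i}(x)=\pi_i-(\sigma_i^*-\pi_i).
\]
Hence $\pi_i$ is the same for $x$ as for $x^0$. Taking differences between consecutive checkpoints, we see that every letter has the same total weight in every block under $x$ as under $x^0$. A letter that occurs once in a block therefore has the weight displayed in \eqref{eq:blocks}, and a letter that occurs twice has two opposite weights. So $x$ is standard. It is over $K$ if and only if its parameters lie in $K$.

\smallskip
\emph{Step 4: the invariants of a standard weighting.} Let $x$ be standard. Then $\sigma(x)=\sigma^*$. Count each checkpoint as a block of its own. The terms of \eqref{eq:sigalpha} coming from two different blocks add up to a quantity that depends only on the total weights of the letters in these blocks. So they do not depend on the parameters.

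Inside a block, a pair $i[-u],\ldots,i[u]$ together with an occurrence $j[\gamma]$ of another letter contributes $2u\gamma$ to $\alpha_{ij}$ if $j[\gamma]$ lies between the two occurrences of $i$, and $0$ otherwise. Applying this rule to \eqref{eq:blocks}, we find for $\Delta:=\alpha(x)-\alpha(x^0)$ that
\begin{align*}
\Delta_{\lb_g\lc_g}&=2(y_g-y_g'),&
\Delta_{\la\lc_g}&=2(v_g-y_g'),\\
\Delta_{\la\lb_g}&=2(w_g-u_gy_g),&
\Delta_{\la\lE_q}&=2\sum_g\big(A_{qg}u_g+B_{qg}v_g+C_{qg}w_g\big).
\end{align*}
All other entries of $\Delta$, apart from the transposes of these, vanish. Thus $\alpha(x)=\alpha^*(t)$ if and only if $y_g=y'_g=v_g$ for all $g$ and \eqref{eq:normal} holds. Together with Steps 1 and 3, this proves the proposition.
\end{proof}

\section{The splitting construction}
\label{sc4}

In this section, we turn a weighted word into a football league. Fix a word $(i_1,\ldots,i_L)$ with alphabet $\A$, and a vector $\sigma^*\in\Q^\A$. Put $N:=4L+4$.

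\begin{theorem}\label{thm:split}
There is an injective affine map $\Psi$ from the antisymmetric matrices indexed by $\A$ to $\R^{N\times N}$, with rational coefficients computable in polynomial time, such that $\Psi(\alpha)_{TT'}+\Psi(\alpha)_{T'T}=1$ for all indices $T,T'$ and the score of $\Psi(\alpha)$ does not depend on $\alpha$. For every $\alpha$ and every subfield $K$ of $\R$, the following are equivalent:
\begin{enumerate}[itemsep=3pt]
\item[(a)] There is a weighting $x$ over $K$ with $\sigma(x)=\sigma^*$ and $\alpha(x)=\alpha$.
\item[(b)] $\Psi(\alpha)\in\cF_N(K)$.
\item[(c)] $\Psi(\alpha)\in\cI_N(K)$.
\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(c) is trivial. We define $\Psi$ and prove (a)$\Rightarrow$(b) in Subsection \ref{sc41}, and we prove (c)$\Rightarrow$(a) in Subsection \ref{sc42}.

\subsection{The league of a word}
\label{sc41}
There are $n:=|\A|+L+3$ \emph{main teams}: the letters $i\in\A$, the \emph{markers} $H_0,\ldots,H_L$, and two \emph{walls} $W,W'$. The remaining $N-n\ge 2L+1$ teams are called \emph{fillers}. The numbers of goals $0,\ldots,N-1$ are allotted to the main teams in the order
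\[
\underbrace{H_0,\ i_1,\ H_1,\ i_2,\ \ldots,\ i_L,\ H_L}_{\text{lower half}},\quad W,\ W',\quad
\underbrace{H_0,\ i_1,\ H_1,\ i_2,\ \ldots,\ i_L,\ H_L}_{\text{upper half}} .
\]
Let $R:=2L+3$ be the shift between the two halves. For $i\in\A$, put
\[
L_i(k):=\#\{l\le k: i_l=i\},\qquad L_i:=L_i(L),\qquad m_i:=\frac12+\frac{\sigma_i^*}{2L_i}.
\]
Given a weighting $x$ with $\sigma(x)=\sigma^*$, define the probability measures
\begin{equation}\label{eq:laws}
\begin{gathered}
\mu_W:=\delta_{2L+1},\qquad \mu_{W'}:=\delta_{2L+2},\qquad \mu_{H_k}:=\tfrac12(\delta_{2k}+\delta_{2k+R}),\\
\mu_i:=\frac1{2L_i}\sum_{k:\,i_k=i}\Big((1+x_k)\,\delta_{2k-1}+(1-x_k)\,\delta_{2k-1+R}\Big).
\end{gathered}
\end{equation}
The mass of $\mu_i$ in the lower half is $m_i$. We claim that, with $\alpha=\alpha(x)$ and $\mathbf 1=(1,\ldots,1)$, the matrix of the main teams is given by
\begin{gather}
p_{W'W}=1,\qquad p_{WH_k}=p_{W'H_k}=\tfrac12,\qquad p_{Wi}=p_{W'i}=m_i,\label{eq:walls}\\
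p_{H_kH_l}=\tfrac34\quad(k>l),\qquad p_{H_ki}=\frac{m_i}2+\frac{L_i(k)}{2L_i},\label{eq:markers}\\
p_{ij}=\frac12+\frac{m_j-m_i}2+\frac{\alpha_{ij}(\mathbf 1)+\alpha_{ij}}{4L_iL_j}\qquad(i,j\in\A),\label{eq:letters}
\end{gather}
and by the rule $p_{TT'}+p_{T'T}=1$. The formulas \eqref{eq:walls} and the first one in \eqref{eq:markers} are immediate. For the second one, we have
\[
\chi(\mu_{H_k},\mu_i)=\frac12\sum_{l\le k:\,i_l=i}\frac{1+x_l}{2L_i}+\frac12\Big(m_i+\sum_{l\le k:\,i_l=i}\frac{1-x_l}{2L_i}\Big),
\]
and the weights $x_l$ cancel. For \eqref{eq:letters}, we compute $\chi(\mu_i,\mu_j)-\chi(\mu_j,\mu_i)$. Draws in different halves contribute $(1-m_i)m_j-m_i(1-m_j)=m_j-m_i$. Draws in the same half contribute
\[
\sum_{k:\,i_k=i}\ \sum_{l:\,i_l=j}\sgn(k-l)\,\frac{(1+x_k)(1+x_l)+(1-x_k)(1-x_l)}{4L_iL_j}
=\frac{\alpha_{ij}(\mathbf 1)+\alpha_{ij}(x)}{2L_iL_j}.
\]
This proves the claim. Moreover, the mean $e_T$ of $\mu_T$ does not depend on $x$:
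\begin{gather*}
e_W=2L+1,\qquad e_{W'}=2L+2,\qquad e_{H_k}=2k+\frac R2,\\
e_i=\frac1{L_i}\sum_{k:\,i_k=i}(2k-1)+R(1-m_i).
\end{gather*}

Each point of $\{0,\ldots,N-1\}$ is charged by at most one main team. Therefore
\[
\rho:=\frac1{N-n}\Big(\lambda_N-\sum_{T\text{ main}}\mu_T\Big)
\]
is a probability measure. Giving the law $\rho$ to every filler, we obtain an element of $\Theta_N$. By \eqref{eq:AK}, the remaining entries of its matrix are
\begin{equation}\label{eq:fillers}
p_{TF}=1-p_{FT}=\frac1{N-n}\Big(e_T+\frac12-\sum_{T'\text{ main}}p_{TT'}\Big),\qquad p_{FF'}=\frac12,
\end{equation}
for a main team $T$ and fillers $F,F'$.

We now \emph{define} $\Psi(\alpha)$, for an arbitrary antisymmetric $\alpha$, by the formulas \eqref{eq:walls}--\eqref{eq:fillers}. This map is affine with rational coefficients, and it is injective by \eqref{eq:letters}. By \eqref{eq:fillers}, the score of a main team $T$ is $e_T$. The fillers have equal scores, and all the scores add up to $\binom N2$. So the score does not depend on $\alpha$. If (a) holds, the element of $\Theta_N$ constructed above is a realization of $\Psi(\alpha)$ over $K$, which proves (b).

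\subsection{Rigidity}
\label{sc42}
The next proposition shows that the entries \eqref{eq:walls} and \eqref{eq:markers} force the layout \eqref{eq:laws} on any realization. It completes the proof of Theorem \ref{thm:split}.

\begin{proposition}
If $\Psi(\alpha)\in\cI_N(K)$, then there is a weighting $x$ over $K$ with $\sigma(x)=\sigma^*$ and $\alpha(x)=\alpha$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:finite}, we may take a realization over $K$ with pairwise disjoint supports. Let $W$, $W'$, $H_k$ and $X_i$ ($i\in\A$) denote independent random variables with the laws of the main teams. We use the following observation.

\smallskip
\begin{itemize}
\item[($*$)] Let $U,U',Z$ be independent, with disjoint finite supports, and let $U<U'$ almost surely. Then $\PP(Z<U')-\PP(Z<U)=\PP(U<Z<U')$. If this number is zero, then $Z$ has no atom in the convex hull of $\supp U\cup\supp U'$.
\end{itemize}
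\smallskip
Indeed, an atom $y$ of $Z$ in this hull satisfies $\PP(Z=y)\,\PP(U<y)\,\PP(y<U')>0$.

\smallskip
\emph{Step 1: the walls.} By \eqref{eq:walls}, $W<W'$ almost surely. Fix $c\in\supp W$. By \eqref{eq:walls} and ($*$), no marker and no letter has an atom in the convex hull of $\supp W\cup\supp W'$. Hence
\[
\PP(H_k<c)=\tfrac12,\qquad \PP(X_i<c)=m_i .
\]

\emph{Step 2: the markers.} Let $H_k^-$ and $H_k^+$ have the laws of $H_k$ conditioned on $H_k<c$ and on $H_k>c$, and be independent of everything else. By \eqref{eq:markers},
\[
\tfrac34=\PP(H_k>H_{k-1})=\tfrac14\big(\PP(H^-_k>H^-_{k-1})+\PP(H^+_k>H^+_{k-1})+1\big).
\]
So both probabilities on the right equal $1$. Denoting by $J_k^\pm$ the convex hull of $\supp H_k^\pm$, we get
\[
J_0^-<J_1^-<\cdots<J_L^-<c<J_0^+<J_1^+<\cdots<J_L^+ .
\]
For $1\le k\le L$, let $G_k^\pm$ be the open interval between $J^\pm_{k-1}$ and $J^\pm_k$.

\smallskip
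\emph{Step 3: the letters.} Fix $i\in\A$. For $0\le k\le L$, \eqref{eq:markers} reads
\begin{equation}\label{eq:sum}
\PP(X_i<H_k^-)+\PP(X_i<H_k^+)=m_i+\frac{L_i(k)}{L_i}.
\end{equation}
The first term lies in $[0,m_i]$, and the second in $[m_i,1]$. For $k=0$, both must take their smallest values. So $X_i$ has no atom in $(-\infty,\max J_0^-]$ or in $[c,\max J_0^+]$. For $k=L$, both must take their largest values. So $X_i$ has no atom in $[\min J_L^-,c]$ or in $[\min J_L^+,\infty)$. Subtracting consecutive instances of \eqref{eq:sum} gives
\begin{equation}\label{eq:gap}
\PP(H^-_{k-1}<X_i<H^-_k)+\PP(H^+_{k-1}<X_i<H^+_k)=
\begin{cases}1/L_i&\text{if }i_k=i,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
If $i_k\ne i$, then by ($*$) the variable $X_i$ has no atom in $J^\pm_{k-1}\cup G_k^\pm\cup J_k^\pm$. For $1\le k<L$, at least one of $i_k$ and $i_{k+1}$ differs from $i$, because consecutive letters are distinct. Hence $X_i$ has no atom in any $J_k^\pm$. We conclude that $X_i$ is carried by the intervals $G_k^\pm$ with $i_k=i$. For such $k$, \eqref{eq:gap} becomes
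\[
\PP(X_i\in G_k^-)+\PP(X_i\in G_k^+)=1/L_i .
\]

\emph{Step 4: the weighting.} For $1\le k\le L$ and $i=i_k$, define
\[
x_k:=L_i\big(\PP(X_i\in G_k^-)-\PP(X_i\in G_k^+)\big)\in K\cap[-1,1].
\]
Then $X_i$ gives mass $(1+x_k)/(2L_i)$ to $G_k^-$ and mass $(1-x_k)/(2L_i)$ to $G_k^+$. The equality $\PP(X_i<c)=m_i$ says that $\sigma_i(x)=\sigma_i^*$. Each interval $G_k^\pm$ is charged by at most one letter, so the variables $X_i$ have the same matrix as the measures $\mu_i$ in \eqref{eq:laws}. Thus \eqref{eq:letters} holds both for $\alpha$ and for $\alpha(x)$, and these two matrices are equal.
\end{proof}

\section{The stochastic ordering constraint}
\label{sc5}

In this section, we show that any league can be placed inside a stochastically ordered one, from which it can be recovered.

Fix $n\ge1$. Say that probability measures $\beta_r,\nu_i,\tau_r$ ($1\le r,i\le n$) are \emph{stacked} if, in the list
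\[
\beta_1,\ \ldots,\ \beta_n,\ \{\nu_1,\ldots,\nu_n\},\ \tau_1,\ \ldots,\ \tau_n,
\]
every measure beats those of the earlier entries with probability one. Nothing is assumed about how the $\nu_i$ compare with each other. For $0\le h\le 2n$, define
\begin{equation}\label{eq:xi}
\xi_h:=\frac1n\sum_{r=1}^n\kappa_{h,r},\qquad
\kappa_{h,r}:=\begin{cases}
\beta_r&\text{if }h+2r\le 2n,\\
\nu_{(h+1)/2}&\text{if }h+2r=2n+1,\\
\tau_r&\text{if }h+2r\ge 2n+2.
\end{cases}
\end{equation}
For each $r$, the sequence $h\mapsto\kappa_{h,r}$ is nondecreasing for $\leqs$. Hence $\xi_0\leqs\cdots\leqs\xi_{2n}$.

Let $P$ be the matrix of $(\nu_i)$. By bilinearity, $\chi(\xi_h,\xi_{h'})$ is a rational constant depending only on $n,h,h'$, to which $p_{ij}/n^2$ is added when $(h,h')=(2i-1,2j-1)$. This formula defines an injective affine map $\Phi_0$ on all $n\times n$ matrices, such that the matrix of $(\xi_h)$ is $\Phi_0(P)$. Let $\Phi(P)$ be obtained from $\Phi_0(P)$ by replacing each team with $n$ consecutive copies of itself. Its size is $n':=n(2n+1)$, and its row sums depend only on those of $P$.

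\begin{theorem}\label{thm:order}
Let $P$ be an $n\times n$ matrix, and let $K$ be a subfield of $\R$.
\begin{enumerate}[itemsep=3pt]
\item If $P\in\cF_n(K)$, then $\Phi(P)\in\cF^\uparrow_{n'}(K)$.
\item If $\Phi(P)\in\cI^\uparrow_{n'}$, then $P\in\cI_n$. If $\Phi(P)\in\cI^\uparrow_{n'}(K)$, then $P\in\cI_n(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take a realization of $P$ in $\Theta_n$ over $K$, and shift it by $n^2$ to obtain $(\nu_i)$. Cut $\{0,\ldots,n^2-1\}$ into consecutive intervals of lengths $2(n-r)+1$, for $r=1,\ldots,n$, and let $\beta_r$ be uniform on the $r^{\text{th}}$ one. Cut $\{n^2+n,\ldots,n'-1\}$ into consecutive intervals of lengths $2r-1$, and let $\tau_r$ be uniform on the $r^{\text{th}}$ one. These measures are stacked. Counting occurrences in \eqref{eq:xi}, we get
\[
n\sum_{h=0}^{2n}\xi_h=\sum_{r=1}^n\big(2(n-r)+1\big)\beta_r+\sum_{i=1}^n\nu_i+\sum_{r=1}^n(2r-1)\tau_r=\lambda_{n'} .
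\]
So $n$ copies of each $\xi_h$ form an ordered element of $\Theta_{n'}$ over $K$, whose matrix is $\Phi(P)$.

\smallskip
(2) Keeping one copy of each team, we have a realization $\xi_0\leqs\cdots\leqs\xi_{2n}$ of $\Phi_0(P)$. We must show that it has the form \eqref{eq:xi}. By Lemma \ref{lem:atomless}, we may assume that the $\xi_h$ are atomless measures on $[0,1]$. Let $F_0\ge\cdots\ge F_{2n}$ be their continuous distribution functions, and write $B:=F_0$ and $T:=F_{2n}$. The $(2n,0)$ entry of $\Phi_0(P)$ is $1$, so
\[
b:=\max\supp\xi_0\ \le\ b':=\min\supp\xi_{2n}.
\]
Put $a_h:=1-\lceil h/2\rceil/n$ and $a'_h:=1-\lfloor h/2\rfloor/n$. In \eqref{eq:xi}, the $h^{\text{th}}$ measure uses $\beta_r$ exactly for $r\le na_h$, and $\tau_r$ exactly for $r>na'_h$. Computing the entries $(0,h)$ and $(2n,h)$ of $\Phi_0(P)$ from this, we obtain
\begin{equation}\label{eq:BT}
\begin{aligned}
\int F_h\,dB&=a_h-\frac{a_h^2}2=\int\min(B,a_h)\,dB,\\
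\int F_h\,dT&=\frac{1+(a'_h)^2}2=\int\max(T,a'_h)\,dT .
\end{aligned}
\end{equation}
We claim that for every $h$,
\begin{equation}\label{eq:claim}
F_h=\min(B,a_h)\ \text{ on }[0,b],\qquad F_h=\max(T,a'_h)\ \text{ on }[b',1].
\end{equation}

Note first that, for each identity in \eqref{eq:claim}, it suffices to prove an inequality in either direction. Indeed, suppose that $F_h-\min(B,a_h)$ has constant sign on $[0,b]$. By \eqref{eq:BT} and continuity, it vanishes on $\supp\xi_0$. It also vanishes at $0$. On each component of $[0,b]\setminus\supp\xi_0$, the function $\min(B,a_h)$ is constant and $F_h$ is monotone, so the difference vanishes there too. The same argument works on $[b',1]$.

Let $h$ be even, so that $a_h=a'_h$, and put $a:=F_h(b)$. Since $T\le F_h\le B$ and $F_h$ is nondecreasing, we have
\[
F_h\le\min(B,a)\ \text{ on }[0,b],\qquad F_h\ge\max(T,a)\ \text{ on }[b',1].
\]
By \eqref{eq:BT}, the first inequality gives $a_h-a_h^2/2\le a-a^2/2$, that is, $a_h\le a$. The second gives $a_h\ge a$. So $a=a_h$, and \eqref{eq:claim} follows. Now let $h$ be odd. Then $a_{h+1}=a_h$ and $a'_{h-1}=a'_h$. By the even case,
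\[
F_h\ge F_{h+1}=\min(B,a_h)\ \text{ on }[0,b],\qquad F_h\le F_{h-1}=\max(T,a'_h)\ \text{ on }[b',1],
\]
and \eqref{eq:claim} follows again.

By \eqref{eq:claim}, the mass $\xi_h([b,b'])=a'_h-a_h$ is $0$ for even $h$ and $1/n$ for odd $h$. Define
\[
\nu_i:=n\,\xi_{2i-1}|_{[b,b']},\qquad
\beta_r:=n\,\xi_0|_{\{r-1<nB\le r\}},\qquad
\tau_r:=n\,\xi_{2n}|_{\{r-1<nT\le r\}} .
\]
These probability measures are stacked, and \eqref{eq:claim} says that \eqref{eq:xi} holds. Since $\Phi_0$ is injective, $P$ is the matrix of $(\nu_i)$. Hence $P\in\cI_n$.

Finally, suppose that the original realization was over $K$. Then $b$ and $b'$ are endpoints of the intervals $I_a$ of Lemma \ref{lem:atomless}. So each $\nu_i$ is a mixture of the measures $\mathrm{Unif}(I_a)$ with weights in $K$. Replacing $\mathrm{Unif}(I_a)$ by $\delta_a$ does not change the matrix, and hence $P\in\cI_n(K)$.
\end{proof}

\section{Universality and undecidability}
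\label{sc6}

We now assemble the three constructions.

\begin{proof}[Proof of Theorem \ref{thm:enc}]
Take the word, $\sigma^*$ and $\alpha^*$ from Proposition \ref{pro:word}, and set
\[
P(t):=\Psi(\alpha^*(t)),\qquad P^\uparrow(t):=\Phi(P(t)).
\]
These maps are affine and injective, have rational coefficients computable in polynomial time, and have constant scores. Also $N=4L+4=O(\ell)$. Proposition \ref{pro:word} and Theorem \ref{thm:split} give (1)$\Leftrightarrow$(2)$\Leftrightarrow$(3). Theorem \ref{thm:order} gives (2)$\Rightarrow$(4) and (5)$\Rightarrow$(3), while (4)$\Rightarrow$(5) is trivial. The last assertion follows from $\cI_N=\cI_N(\R)$ and the first part of Theorem \ref{thm:order} (2).
\end{proof}

\begin{remark}\label{rem:degree}
Apart from the bounds on size and time, Theorem \ref{thm:enc} holds for polynomials of any degree. It suffices to add a variable for each monomial that divides a monomial of the system, together with a quadratic equation defining it. The new variables take values in $K\cap[-1,1]$.
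\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
After a dilation, we may assume $V\subset[-1,1]^d$. By the finiteness theorem \cite[Theorem 2.7.2]{BCR98}, every closed semialgebraic set can be written as $V=\bigcup_a\bigcap_b\{g_{ab}\ge0\}$ with finitely many real polynomials $g_{ab}$. We scale them so that $|g_{ab}|\le1$ on $[-1,1]^d$. Then a point $t\in[-1,1]^d$ lies in $V$ if and only if
\[
f(t,z):=\prod_a\sum_b\big(g_{ab}(t)-z_{ab}^2\big)^2
\]
vanishes for some $z$ with all $z_{ab}\in[-1,1]$. Scale $f$ so that its coefficients lie in $[-1,1]$, and regard the vector $\gamma$ of these coefficients as further parameters. Then $f$ is a polynomial in $(t,\gamma,z)$ with integer coefficients. Apply Theorem \ref{thm:enc} and Remark \ref{rem:degree} with $K=\R$ and parameters $(t,\gamma)$, and fix $\gamma$ at its true value.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ER}]
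The first three problems belong to $\exists\R$ by Remark \ref{rem:semialg}. For hardness, we use the following theorem of \cite{AAM22}: it is $\exists\R$-complete to decide whether a system of equations of the forms $y_i=1$, $y_i+y_j=y_k$ and $y_iy_j=1$ has a solution with all variables in $[\frac12,2]$. Substitute $y_i=(5+3z_i)/4$, and apply Theorem \ref{thm:enc} with $d=0$ and $K=\R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dice}]
By Remark \ref{rem:semialg}, membership in $\cI_n(\Q)$, $\cF_n(\Q)$ or $\cF_n^\uparrow(\Q)$ is the solvability over $\Q$ of an explicit system of polynomial equations and non-strict inequalities. A rational number is nonnegative if and only if it is a sum of four rational squares, and a system of equations is equivalent to the vanishing of the sum of their squares. This gives the reductions to Hilbert's tenth problem over $\Q$.

For the converse, we must confine the variables to a bounded box. We use a Pell conic, as in the classical reduction to homogeneous equations (cf.\ \cite[Chapter 7]{Ma93}). Let $f\in\Z[y_1,\ldots,y_r]$ be nonconstant, with homogenization $\bar f(z_0,z_1,\ldots,z_r)$. Consider the system
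\begin{equation}\label{eq:pell}
\bar f(z_0,\ldots,z_r)=0,\qquad u^2-2v^2=z_0^2,\qquad 8v=3+v',
\end{equation}
with all variables in $\Q\cap[-1,1]$. The last equation says that $v\in[\frac14,\frac12]$. In any solution we have $z_0\ne0$, since $\sqrt2$ is irrational. So $(z_1/z_0,\ldots,z_r/z_0)$ is a rational zero of $f$.

Now suppose that $f(y)=0$ with $y\in\Q^r$. Choose a rational $z_0\in(0,\frac12]$ such that all $z_j:=z_0y_j$ lie in $[-1,1]$. For $0\le p<1/\sqrt2$, the numbers
\[
u=z_0\,\frac{1+2p^2}{1-2p^2},\qquad v=z_0\,\frac{2p}{1-2p^2}
\]
satisfy $u^2-2v^2=z_0^2$, and $v$ increases continuously from $0$ to $\infty$ with $p$. So some rational $p$ gives $v\in[\frac14,\frac12]$, and then $u^2\le\frac34$. Thus \eqref{eq:pell} is solvable if and only if $f$ has a rational zero. It remains to apply Theorem \ref{thm:enc} and Remark \ref{rem:degree} with $d=0$ and $K=\Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nodesc}]
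(1) Apply Theorem \ref{thm:enc} to the system
\[
z_1=t_1^2,\quad z_2=z_1^2,\quad\ldots,\quad z_m=z_{m-1}^2,\quad t_2=z_m .
\]
The arc $\Gamma:=\{(t_1,t_1^{2^m}):|t_1|\le1\}$ is then an affine section of both $\cF_N$ and $\cI_N$, where $N\le Cm$ for an absolute constant $C$. The same holds for every $n\ge N$, as one sees by successively adding teams that beat all earlier ones with probability one.

Take a description of $\cI_n$ or $\cF_n$, restrict its polynomials to the plane of the section, and discard those that vanish identically there. Since $\Gamma$ has empty interior, one of the remaining polynomials vanishes at each point of $\Gamma$. So one of them vanishes at infinitely many points of $\Gamma$. It is then divisible by $t_2-t_1^{2^m}$, and has degree at least $2^m$. Take $m=\lfloor n/C\rfloor$.

(2) Otherwise there is $k$ such that, for all $n>k$, a matrix of $\cG_n$ lies in $\cI_n$ exactly when all its $k\times k$ principal submatrices lie in $\cI_k$. Since $\cI_k$ is semialgebraic, the sets $\cI_n$ would be defined by polynomials of bounded degree. This contradicts (1).

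(3) Multiplying $\theta$ by a nonzero rational number, we may assume $|\theta|\le1$. Let $f$ be its minimal polynomial. Choose rationals $a$ and $\varepsilon>0$ such that $\theta$ is the only root of $f$ in $[a-\varepsilon,a+\varepsilon]$. The system $f(z_1)=0$, $z_1=a+\varepsilon z_2$ is solvable in $K\cap[-1,1]$ if and only if $\theta\in K$. By Theorem \ref{thm:enc} and Remark \ref{rem:degree}, there is a rational $P\in\cF_N$ such that $P\in\cI_N(K)$ only if $\theta\in K$.
\end{proof}

\begin{remark}
Our results concern the whole matrix and an unbounded number of teams. They do not give a description of $\cI_4$, nor of the probabilities along a single cycle considered in \cite{VH21}. We do not know whether there is a fixed $n$ for which membership in $\cI_n(\Q)$ is undecidable.
\end{remark}

\end{document}
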